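# Big Steps without Strong Separation: Exact Conditions in Higher-Order Mathematical Operational Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Partow and Tsampas derive a big-step semantics from a separated higher-order GSOS law. They prove that it agrees with the small-step semantics if the law is *strongly separated* and the effect monad distributes over the signature. These hypotheses exclude the usual call-by-value rules, interleaving, and left-to-right evaluation with state or exceptions. We replace both by one equation, *weak separation*. It implies agreement for every ω-continuous monad on a distributive category. For congruence rules that only advance arguments, it is also necessary for agreement to hold independently of the remaining rules. For commutative monads on sets we obtain a necessary and sufficient condition with no restriction on the congruence rules, and hence a decidable exact format for nondeterministic languages. With exceptions, the unrestricted problem is undecidable. Over Elgot monads, agreement persists for left-to-right evaluation, but weak separation no longer suffices.

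## 1 Introduction

A small-step semantics describes single reductions $t\to t'$, and a big-step semantics describes complete evaluations $t\Downarrow v$. When a language has both, one wants, for all programs $t$ and values $v$,

$$t\Downarrow v\iff t\to^\star v.\tag{$\star$}$$

Goncharov, Partow and Tsampas [14] prove an abstract form of $(\star)$ in higher-order mathematical operational semantics [12, 17]. From a separated law they obtain a multi-step semantics $\hat\beta$ and a big-step semantics $\hat\zeta$, both with effects in a monad $T$. Their main theorem [14, Theorem 5.4] gives $\hat\zeta=\hat\beta$ under two hypotheses.

The first, strong separation, requires every operator to reduce all its unevaluated strict arguments *simultaneously*. The standard call-by-value rules

$$\frac{t\to t'}{t\,s\to t'\,s}\qquad\qquad\frac{s\to s'}{v\,s\to v\,s'}\quad(v\text{ a value})\tag{1}$$

violate it, and are handled in [14] by changing the rules or adding operators. The second is a distributive law between the signature and $T$. For left-to-right evaluation of two arguments, it forces $T$ to be commutative.

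Strong separation constrains only the *congruence rules*, that is, the rules that apply while some strict argument is unevaluated. We call congruence rules *safe* if they guarantee $\hat\zeta=\hat\beta$ however the rest of the language is chosen. The theorem of [14] says that one particular choice is safe. We ask which choices are, and obtain the following results.

- Weak separation implies safety for every ω-continuous monad, with no distributive law (Theorem 4.4). This contains the theorem of [14] (Proposition 3.3).
- For congruence rules given by a scheduler, weak separation is also necessary, under a mild non-degeneracy condition (Theorem 4.4).
- For commutative monads on sets, *arbitrary* congruence rules are safe exactly when they are strongly separated up to stuttering and catching up (Theorem 5.2). For partiality and nondeterminism this gives a decidable format (Corollary 6.3).
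- For the exception monad, safety of arbitrary finite rule sets is undecidable (Theorem 7.1).
- For left-to-right rules, agreement holds over every Elgot monad on sets. For weakly separated rules in general it does not (Theorem 7.3).

**Related Work.** The framework, the translation to big-step rules and the plan of proving two inequalities between least fixpoints are from [14]. We know of no later strengthening of that theorem. Syntactic translations under sufficient conditions are due to Ciobâcă [5] and to Bach Poulsen and Mosses [2]. Gallagher et al. [10] treat the reverse translation. Effectful operational semantics of particular calculi are studied in [4, 6, 7].

Our schedulers generalize the patience rules of Bloom [3] and van Glabbeek [11]. Quantifying over extensions of a specification is familiar from [1]. The idea that commuting steps make the order of reduction irrelevant is well known in rewriting; see Faggian [9] for the probabilistic case. Section 7 uses the refocusing argument of Danvy and Nielsen [8] and a quotient of the duration monad of Goncharov and Neves [13].

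## 2 Separated Laws and Their Two Semantics

### 2.1 Categorical Setting

We work in a distributive category with an *ω-continuous* strong monad $(T,\eta,(-)^\sharp)$ [15], whose multiplication is $\mu$. Thus Kleisli hom-sets are pointed ω-cpos, and composition, copairing and strength are continuous. Moreover, strength and postcomposition preserve $\bot$. It follows that $\bot\colon X\to TA$ factors through $\bot\colon 1\to TA$, so $\bot\cdot u=\bot$ for every morphism $u$ of the base category.

For $c\colon C\to T(V+C)$, let $c^\dagger$ be the least fixpoint of $g\mapsto[\eta,g]^\sharp\cdot c$, and put $c^\ddagger=[\eta,c^\dagger]$. Then

$$c^\ddagger=\bigsqcup_m c_m,\qquad c_0=[\eta,\bot],\qquad c_{m+1}=[\eta,c_m^\sharp\cdot c].$$

Induction along this chain gives two standard facts.

- **(I1)** For $k\colon V\to TA$, the least pre-fixpoint of $g\mapsto[k,g]^\sharp\cdot c$ is $k^\sharp\cdot c^\dagger$.
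- **(I2)** If $c'\cdot u=T(j+u)\cdot c$, then $c'^\ddagger\cdot(j+u)=Tj\cdot c^\ddagger$.

A signature consists of a functor $\Sigma_{\mathsf v}$ of value formers and a bifunctor $\Sigma_{\mathsf c}$ of computation formers. The first argument of $\Sigma_{\mathsf c}$ holds the *strict* positions and the second the *lazy* ones. Put $\Sigma X=\Sigma_{\mathsf v}X+\Sigma_{\mathsf c}(X,X)$.

As in [14], we assume that all free algebras $\Sigma^\star X$ that we use exist. We identify the initial algebra $M$ with $M_{\mathsf v}+M_{\mathsf c}$, where $M_{\mathsf v}=\Sigma_{\mathsf v}M$ and $M_{\mathsf c}=\Sigma_{\mathsf c}(M,M)$. We also keep [14, Assumption 3.4]: there is a natural coproduct

$$\Sigma_{\mathsf c}(X,Z)\xrightarrow{\ \upsilon=\Sigma_{\mathsf c}(\mathsf{inl},\mathsf{id})\ }\Sigma_{\mathsf c}(X+Y,Z)\xleftarrow{\ \theta\ }\Theta(X,Y,Z).$$

We use copairing for this coproduct as for any other. For polynomial signatures, $\Theta$ collects the operations with at least one strict argument in $Y$.

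**Definition 2.1 (Evaluation Order).** An *evaluation order* is a natural transformation $\chi\colon\Sigma_{\mathsf c}(TX,Z)\to T\Sigma_{\mathsf c}(X,Z)$ such that the operation

$$h\mapsto\overline h=\chi\cdot\Sigma_{\mathsf c}(h,\mathsf{id})$$

is ω-continuous and $\overline\eta=\eta$.

In [14], $\chi$ must also be a distributive law, which means $\overline{g^\sharp\cdot h}=\overline g^{\,\sharp}\cdot\overline h$. We do not assume this.

### 2.2 Small Steps and Big Steps

Let $D$ be a mixed-variance functor describing the behaviour of values. A *separated law* consists of three families, dinatural in $X$ and natural in $Y$:

$$\begin{aligned}
\rho^{\mathsf v}&\colon\Sigma_{\mathsf v}X\to D(X,\Sigma^\star X)&&\text{(value rules)},\\
\rho^{\mathsf{cv}}&\colon\Sigma_{\mathsf c}(X\times D(X,Y),X)\to T\Sigma^\star(X+Y)&&\text{(redex rules)},\\
\pi&\colon\Theta(X\times D(X,Y),X\times TY,X)\to T\Sigma^\star(X+Y)&&\text{(congruence rules)}.
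\end{aligned}$$

The family $\rho^{\mathsf c}$ of [14] is $[\rho^{\mathsf{cv}},\pi]$ up to distributivity.

Let $\gamma^{\mathsf v}\colon M_{\mathsf v}\to D(M,M)$ be $\rho^{\mathsf v}$ followed by flattening of terms, and let $\mathsf{fl}\colon\Sigma^\star(M+M)\to M$ be flattening. The *contraction map* is

$$r=T\mathsf{fl}\cdot\rho^{\mathsf{cv}}\cdot\Sigma_{\mathsf c}(\langle\mathsf{inl},\gamma^{\mathsf v}\rangle,\mathsf{id})\colon\Sigma_{\mathsf c}(M_{\mathsf v},M)\to TM.$$

By [14, Proposition 3.2], there is a unique *one-step map* $\gamma\colon M_{\mathsf c}\to TM$ with

$$\gamma=[\,r,\ T\mathsf{fl}\cdot\pi\cdot\Theta(\langle\mathsf{inl},\gamma^{\mathsf v}\rangle,\langle\mathsf{inr},\gamma\rangle,\mathsf{id})\,].\tag{2}$$

The *multi-step semantics* is $\hat\beta=\gamma^\ddagger=[\eta,\beta]$. The *big-step semantics* $\hat\zeta=[\eta,\zeta]\colon M\to TM_{\mathsf v}$ is the least fixpoint of

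$$\Phi(h)=[\,\eta,\ h^\sharp\cdot r^\sharp\cdot\overline h\,].\tag{3}$$

It evaluates the strict arguments, contracts the resulting redex and evaluates the result. This is the semantics of [14], because the big-step law $\xi$ constructed there becomes $r$ after flattening [14, Lemma 4.2]. Neither of these two cited results involves $\chi$.

**Definition 2.2 (Safety).** Fix $\Sigma_{\mathsf v},\Sigma_{\mathsf c},D,T,\chi$ and congruence rules $\pi$. A *completion* of $\pi$ is a separated law with congruence rules $\pi$ over a signature $\Sigma_{\mathsf v}X+\Gamma X$, $\Sigma_{\mathsf c}(X,Z)+\Lambda Z$. The functors $\Gamma,\Lambda$, the value rules and the redex rules are arbitrary, and $\chi$ is extended by $\eta$ on $\Lambda$. We call $\pi$ *safe* if $\hat\zeta=\hat\beta$ in every completion.

**The standard setting.** This means the category of sets, operation symbols of finite arity, $D(X,Y)=Y^X$, Kleisli maps ordered pointwise, and the left-to-right evaluation order

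$$\chi(f(p_1,\dots,p_n;\vec z))=\mathsf{do}\ x_1\leftarrow p_1;\dots;x_n\leftarrow p_n;\ \eta f(\vec x;\vec z).$$

The semicolon in $f(\vec x;\vec z)$ separates strict from lazy arguments.

If some $f$ has $n\ge2$, this $\chi$ is a distributive law only for commutative $T$. Indeed, let $h$ run an effect $q$ in the second argument only, and let $g$ run $p$ in the first only. Then $\overline{g^\sharp\cdot h}$ runs $p$ before $q$, whereas $\overline g^{\,\sharp}\cdot\overline h$ runs $q$ before $p$.

## 3 Weakly Separated Abstract Higher-Order GSOS

A scheduler inspects the next steps of the unevaluated arguments and decides which of them to take. It may also inspect the evaluated arguments through a fixed natural transformation $\mathsf{obs}\colon D(X,Y)\to O$ into an object of observations. In the standard setting we take $O=1$.

**Definition 3.1 (Scheduler).** A *scheduler* is a natural transformation

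$$\sigma_{V,C,Y,Z}\colon\Theta(V\times O,\ C\times TY,\ Z)\to T\Sigma_{\mathsf c}(V+C+Y,\ Z).$$

Its congruence rules $\pi^\sigma$ are $\sigma_{X,X,Y,X}\cdot\Theta(\mathsf{id}\times\mathsf{obs},\mathsf{id},\mathsf{id})$ followed by $T$ applied to the evident map $\Sigma_{\mathsf c}(X+X+Y,X)\to\Sigma^\star(X+Y)$.

Here $V$ stands for values, $C$ for computations left in place, and $Y$ for successors. For $o\colon V\to O$ and $p\colon C\to TY$, put

$$\sigma[o,p]=\sigma\cdot\Theta(\langle\mathsf{id},o\rangle,\langle\mathsf{id},p\rangle,\mathsf{id}).$$

If $o'\cdot j=o$ and $p'\cdot a=Ty\cdot p$, then naturality gives

$$\sigma[o',p']\cdot\Theta(j,a,z)=T\Sigma_{\mathsf c}(j+a+y,z)\cdot\sigma[o,p].\tag{4}$$

A scheduler turns a transition system $c\colon C\to T(V+C)$ into a transition system on operations applied to its states:

$$\sigma_{o,c}=T\Sigma_{\mathsf c}([\mathsf{inl},\mathsf{inr},\mathsf{id}],\mathsf{id})\cdot\sigma[o,c]\colon\ \Theta(V,C,Z)\to T\bigl(\Sigma_{\mathsf c}(V,Z)+\Theta(V,C,Z)\bigr).$$

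For a law with congruence rules $\pi^\sigma$, equation (2) becomes

$$\gamma=[\,r,\ T\mathsf{inr}\cdot\sigma_{o,\gamma}\,],\qquad o=\mathsf{obs}\cdot\gamma^{\mathsf v}.\tag{5}$$

**Definition 3.2 (Weak Separation).** A scheduler $\sigma$ is *weakly separated* if, for all $Z$, all $o\colon V\to O$ and all $c\colon C\to T(V+C)$,

$$\sigma_{o,c}^{\ddagger}=\overline{c^\ddagger}.\tag{6}$$

A law is weakly separated if its congruence rules are $\pi^\sigma$ for such a $\sigma$.

Equation (6) says that scheduling the arguments until all are values has the same effect as evaluating them in the order $\chi$. It concerns one layer of syntax, and mentions neither closed terms nor redex rules.

Strong separation [14, Definition 3.6] says precisely that $\pi=\pi^\sigma$ for $O=1$ and the *lock-step scheduler*

$$\sigma=\overline{[\eta\cdot\mathsf{in}_1\cdot\mathsf{fst},\ T\mathsf{in}_3\cdot\mathsf{snd}]}\cdot\theta.$$

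**Proposition 3.3.** *If $\chi$ is an ω-continuous distributive law, then every strongly separated law is weakly separated.*

*Proof.* Put $\hat c=[\eta\cdot\mathsf{inl},c]$ and $s=\sigma_{o,c}=\overline{\hat c}\cdot\theta$. By continuity it suffices to show $\overline{c_m}=s_m$ for all $m$.

From $T\mathsf{inl}\cdot c_0\sqsubseteq\eta$ we get $T\upsilon\cdot\overline{c_0}\sqsubseteq\eta$. Postcomposing with $[\eta,\bot]^\sharp$ gives $\overline{c_0}\sqsubseteq[\eta,\bot]$. Also $\overline{c_0}\cdot\upsilon=\eta$, so $\overline{c_0}=s_0$.

For the inductive step, $c_{m+1}=c_m^\sharp\cdot\hat c$. Distributivity gives $\overline{c_{m+1}}=s_m^\sharp\cdot[\eta\cdot\upsilon,s]=s_{m+1}$. ∎

## 4 Equivalence of Small-Step and Big-Step, Exactly

In the next three lemmas we fix a weakly separated law with scheduler $\sigma$.

**Lemma 4.1.** $\Phi(\hat\beta)\sqsubseteq\hat\beta$.

*Proof.* Put $K=\hat\beta^\sharp\cdot r$. By (5) and $\beta=\hat\beta^\sharp\cdot\gamma$, we have $\beta\cdot\upsilon=K$ and $\beta\cdot\theta=[K,\beta\cdot\theta]^\sharp\cdot\sigma_{o,\gamma}$. Hence $K^\sharp\cdot\sigma_{o,\gamma}^\ddagger\sqsubseteq\beta$ by (I1). By (6), the left-hand side is $\hat\beta^\sharp\cdot r^\sharp\cdot\overline{\hat\beta}$. ∎

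For the converse inequality we first extract from (6) a statement about one step.

**Lemma 4.2.** *Let $o\colon V\to O$, $p\colon C\to TY$, $k\colon Y\to TV$ and $h=[\eta,k^\sharp\cdot p]$. Then*

$$\overline{[h,k]}^{\,\sharp}\cdot\sigma[o,p]=\overline h\cdot\theta.$$

*Proof.* Consider $c=[T\mathsf{in}_3\cdot p,\,T\mathsf{in}_1\cdot k]\colon C+Y\to T(V+C+Y)$. The fixpoint equation gives $c^\ddagger=[h,k]$. By (6) and the fixpoint equation for $\sigma_{o,c}$,

$$\overline{[h,k]}^{\,\sharp}\cdot\sigma_{o,c}=\overline{[h,k]}\cdot\theta.$$

Precompose with $\Theta(\mathsf{id},\mathsf{inl},\mathsf{id})$. By (4), this turns $\sigma_{o,c}$ into $\sigma[o,p]$. By naturality of $\theta$, it turns the right-hand side into $\overline h\cdot\theta$. ∎

**Lemma 4.3.** $\hat\zeta^\sharp\cdot\gamma=\zeta$.

Over sets and polynomial signatures, this is a structural induction whose step is Lemma 4.2 with $p=\gamma$ and $k=\hat\zeta$. Appendix A.1 gives the proof in general. It uses only uniqueness of structural recursion, so the scheduler need not be monotone in its premises.

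Call the setting *non-degenerate* if the following hold:

- $O$ has a global element;
- $\mathsf{obs}\colon D(1,1)\to O$ has a section;
- every $\Sigma_{\mathsf c}(\mathsf{id},\mathsf{inl})$ is a coproduct injection.

The standard setting is non-degenerate. So is its variant with $D(X,Y)=Y^X+\{\mathsf{true},\mathsf{false}\}$ and a three-element $O$.

**Theorem 4.4.** *Let $T$ be an ω-continuous monad, $\chi$ an evaluation order and $\sigma$ a scheduler.*

1. *If $\sigma$ is weakly separated, then $\pi^\sigma$ is safe. In particular, $\hat\zeta=\hat\beta$ for every weakly separated law.*
2. *If the setting is non-degenerate and $\pi^\sigma$ is safe, then $\sigma$ is weakly separated.*

*Proof.* (1) Adding lazy formers $\Lambda$ leaves $\Theta$ unchanged and postcomposes both sides of (6) with the same injection. So every completion is itself weakly separated. Lemma 4.1 makes $\hat\beta$ a pre-fixpoint of $\Phi$, whence $\hat\zeta\sqsubseteq\hat\beta$. Lemma 4.3 makes $\zeta$ a fixpoint of $g\mapsto[\eta,g]^\sharp\cdot\gamma$, whence $\beta\sqsubseteq\zeta$.

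(2) Given $Z$, $o$ and $c$, we build a completion that tests (6). Put

$$\Gamma X=1+V+Z+\Sigma_{\mathsf c}(X,X),\qquad\Lambda X=C.$$

The last summand of $\Gamma$ is a *frozen* copy of the original computation formers. The rules are as follows.

- A constant from $V$ has the observation given by $o$. Every other value former has the chosen global element of $O$.
- The value rules send this observation along $O\to D(1,1)\xrightarrow{D(!,*)}D(X,\Sigma^\star X)$, where $*$ is the constant from the summand $1$.
- A constant from $C$ reduces according to $c$.
- A redex headed by an original computation former reduces, with no effect, to its frozen copy.

These rules are (di)natural, so they define a completion.

Let $j\colon V\to M_{\mathsf v}$, $u\colon C\to M_{\mathsf c}$ and $z\colon Z\to M$ be the inclusions of constants. Let $q\colon\Sigma_{\mathsf c}(V+C,Z)\to M_{\mathsf c}$ be $\Sigma_{\mathsf c}(j+u,z)$ followed by the injection of the original formers. Let $b\colon\Sigma_{\mathsf c}(V,Z)\to M_{\mathsf v}$ be $\Sigma_{\mathsf c}(\mathsf{inl}\cdot j,z)$ followed by the injection of the frozen formers. Write $s=\sigma_{o,c}$. We have $\mathsf{obs}\cdot\gamma^{\mathsf v}\cdot j=o$, so (4) and (5) give

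$$\gamma\cdot u=T(j+u)\cdot c,\qquad\gamma\cdot q=[\,\eta\cdot\mathsf{inl}\cdot b,\ T(\mathsf{inr}\cdot q)\cdot s\,].$$

By the second equation, the sequences $\gamma_m\cdot\mathsf{inr}\cdot q$ and $Tb\cdot s_m$ both arise by iterating $F(g)=[\eta\cdot b,\,g^\sharp\cdot s]$. The first starts at $\bot$. The second starts at $[\eta\cdot b,\bot]$, which lies between $\bot$ and $F(\bot)$. They therefore have the same join:

$$\beta\cdot q=Tb\cdot s^\ddagger.$$

By the first equation, (I2) and safety, $\hat\zeta\cdot(j+u)=Tj\cdot c^\ddagger$. Substituting into (3) gives

$$\zeta\cdot q=Tb\cdot\overline{c^\ddagger}.$$

By safety, $\beta\cdot q=\zeta\cdot q$. Finally, $b$ is a composite of coproduct injections, so $Tb$ has the left inverse $[\eta,\bot]^\sharp$. This proves (6). ∎

**Remark 4.5.** The equality $\hat\zeta=\hat\beta$ in part (1) uses the law only through (3) and (5), with $o$ and $r$ arbitrary. It therefore also applies to the laws with variable binders of [14, Section 7].

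## 5 Arbitrary Congruence Rules

A general congruence rule may have any term as its target. We now remove the restriction to schedulers. Throughout this section we work in the standard setting with $T$ commutative.

A *situation* consists of:

- a term $\ell=f(x_1,\dots,x_n;x_{n+1},\dots,x_k)$, with $f$ a computation former and distinct variables $x_j$;
- a nonempty set $I\subseteq\{1,\dots,n\}$ of unevaluated positions;
- sets $Y_i$ and elements $p_i\in TY_i$ for $i\in I$.

Put $X=\{x_1,\dots,x_k\}$ and $Y=\coprod_{i\in I}Y_i+\{y_{ij}\mid i\le n,\ i\notin I,\ j\le k\}$. Give $x_i$ the behaviour $p_i$ if $i\in I$, and the behaviour $x_j\mapsto y_{ij}$ for the other $i\le n$. Applying $\pi$ yields the *outcome* $R\in T\Sigma^\star(X+Y)$.

**Stuttering.** Let $U$ be the set of terms other than $\ell$. Reading $R$ as a map $1\to T(U+1)$, we obtain $R^\dagger\in TU$. It repeats the rule until the target differs from $\ell$.

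**Catching up.** Define $\mathsf{adv}\colon\Sigma^\star(X+Y)\to T\Sigma^\star(X+Y)$ by

$$\begin{aligned}
\mathsf{adv}(x_i)&=p_i&&(i\in I),\\
\mathsf{adv}(g(t_1,\dots,t_m;\vec u))&=\chi(g(\mathsf{adv}\,t_1,\dots,\mathsf{adv}\,t_m;\vec u))&&(g\text{ a computation former}),\\
\mathsf{adv}(t)&=\eta\,t&&\text{otherwise}.
\end{aligned}$$

Call an occurrence in a term *strict* if the path to it passes only through strict positions of computation formers. Then $\mathsf{adv}$ lets every strict occurrence of an $x_i$ with $i\in I$ take its step. In this notation, strong separation is the equation $R=\mathsf{adv}(\ell)$.

In a completion, a substitution $\vartheta\colon X+Y\to M$ *matches* the situation if:

- for $i\in I$, the term $x_i\vartheta$ is a computation with $\gamma(x_i\vartheta)=T\vartheta(p_i)$;
- for the other $i\le n$, the term $x_i\vartheta$ is a value with $\gamma^{\mathsf v}(x_i\vartheta)(x_j\vartheta)=y_{ij}\vartheta$.

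Every closed computation $f(\vec s;\vec u)$ that is not a redex has the form $\ell\vartheta$ for a matching $\vartheta$: take $Y_i=M$ and $p_i=\gamma(s_i)$.

**Lemma 5.1.** *If $\vartheta$ matches a situation with outcome $R$, then*

$$\gamma(\ell\vartheta)=\mathsf{do}\ t\leftarrow R;\ \eta(t\vartheta),\qquad\beta(\ell\vartheta)=\mathsf{do}\ t\leftarrow R^\dagger;\ \hat\beta(t\vartheta).$$

The proof is in Appendix A.2.

**Theorem 5.2.** *In the standard setting with $T$ commutative, arbitrary congruence rules $\pi$ are safe if and only if, in every situation,*

$$\mathsf{adv}^\sharp(R^\dagger)=\mathsf{adv}(\ell).\tag{7}$$

*Proof.* Assume (7) and fix a completion.

*The inequality $\hat\beta\sqsubseteq\hat\zeta$.* It suffices to prove $\hat\zeta^\sharp(\gamma s)=\zeta(s)$ for all computations $s$. We use structural induction. For redexes the equation follows from (3).

Otherwise let $s=\ell\vartheta$ with $\vartheta$ matching, and put $J(t)=\hat\zeta(t\vartheta)$. Then $J^\sharp(\mathsf{adv}\,t)=J(t)$ by induction on $t$. For $t=x_i$ with $i\in I$, this is the outer induction hypothesis. For $t=g(t_1,\dots,t_m;\vec u)$, unfold $J(t)$ by (3) and apply the inner hypothesis to each $t_i$. Commutativity then moves all the computations $\mathsf{adv}\,t_i$ to the front. The other cases are trivial.

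Hence (7) gives $J^\sharp(R^\dagger)=J(\ell)$. Unfolding $R^\dagger$ once,

$$J(\ell)=J^\sharp(R^\dagger)=[\,J|_U,\ J^\sharp(R^\dagger)\,]^\sharp(R)=J^\sharp(R).$$

By Lemma 5.1, this is the required equation.

*The inequality $\hat\zeta\sqsubseteq\hat\beta$.* For $s=f(s_1,\dots,s_n;\vec u)$ and $\vec m\in\mathbb N^n$, put

$$L(\vec m,s)=\mathsf{do}\ v_1\leftarrow\gamma_{m_1}(s_1);\dots;v_n\leftarrow\gamma_{m_n}(s_n);\ \beta(f(\vec v;\vec u)).$$

We show $L(\vec m,s)\sqsubseteq\beta(s)$ for all $s$ by induction on $\sum m_i$. Taking joins then gives $\Phi(\hat\beta)\sqsubseteq\hat\beta$, since the case of added lazy formers is trivial.

For a redex the claim is an equality, so let $s=\ell\vartheta$ with $\vartheta$ matching. Commuting any $p$ with $\bot\in T\emptyset$ shows that $(\mathsf{do}\ x\leftarrow p;\bot)=\bot$. Thus $L(\vec m,s)=\bot$ if $m_i=0$ for some $i\in I$. Suppose that $m_i>0$ for all $i\in I$.

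Call a term *patient* if it is obtained from $\ell$ by replacing $x_i$ with an element of $Y_i$, for all $i$ in some $S\subseteq I$. For such a term put $H(t)=L(\vec m-1_S,t\vartheta)$, where $1_S$ is the indicator vector of $S$. For other terms put $H(t)=\bot$.

We claim that $H^\sharp(\mathsf{adv}\,t)=H(t)$. For patient $t$, this follows from commutativity and $\gamma_{m_i}(s_i)=\gamma_{m_i-1}^\sharp(\gamma s_i)$ for $i\in I\setminus S$. A non-patient term stays non-patient when occurrences of $x_i$ are replaced by elements of $Y_i$, so in that case both sides are $\bot$.

The induction hypothesis gives $H(t)\sqsubseteq\hat\beta(t\vartheta)$ for all $t\in U$. By (7) and Lemma 5.1,

$$L(\vec m,s)=H(\ell)=H^\sharp(R^\dagger)\sqsubseteq\beta(s).$$

*Necessity.* Assume that $\pi$ is safe, and fix a situation. Add the following symbols:

- the elements of the $Y_i$, as value constants;
- computation constants $d_i$ with one-step behaviour $p_i$, for $i\in I$;
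- value constants $a_j$ and unary value formers $\mathsf{out}_j$, for $j\notin I$;
- a frozen value former $g^\circ$ for every original computation former $g$.

Let $a_j$ behave as $w\mapsto\mathsf{out}_j(w)$, and every other value as $w\mapsto w$. Let each redex $g(\vec v;\vec u)$ reduce to $g^\circ(\vec v,\vec u)$.

Define $\vartheta$ by $x_i\mapsto d_i$ for $i\in I$, by $x_j\mapsto a_j$ for $j\notin I$, by $y_{ij}\mapsto\mathsf{out}_i(x_j\vartheta)$, and by inclusion on the $Y_i$. It matches the situation, and $t\mapsto t\vartheta$ is injective.

Let $N$ be the set of terms with no strict occurrence of any $x_i$, $i\in I$. By its definition, $\mathsf{adv}$ can be read as a map into $TN$. For $t\in N$, obtain the value $b(t)$ by freezing all computation formers at strict occurrences and applying $\vartheta$. The map $b$ is injective, since unfreezing recovers $t\vartheta$.

Induction on $t$, using (3), gives $\hat\zeta(t\vartheta)=Tb(\mathsf{adv}\,t)$. Safety and Lemma 5.1 now yield

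$$Tb(\mathsf{adv}\,\ell)=\beta(\ell\vartheta)=\mathsf{do}\ t\leftarrow R^\dagger;\ \hat\zeta(t\vartheta)=Tb(\mathsf{adv}^\sharp R^\dagger).$$

As before, $Tb$ has a left inverse, and (7) follows. ∎

## 6 Case Studies

All examples are in the standard setting.

### 6.1 Call-by-Value, State and Exceptions

A *selection* assigns a subset $S(f,I)\subseteq I$ to every $f$ and $I$. Its scheduler runs the steps $p_i$ with $i\in S(f,I)$ from left to right and replaces those arguments by the results. The *leftmost* scheduler is given by $S(f,I)=\{\min I\}$.

**Proposition 6.1.** *The leftmost scheduler is weakly separated for every ω-continuous monad.*

The proof is in Appendix A.3. The rules (1) are the leftmost rules for application with two strict arguments. Theorem 4.4 therefore gives $(\star)$ for call-by-value combinatory logic with its original rules and no auxiliary operators.

It does so for every ω-continuous monad. One example is $TX=((X+E)\times\mathit{St}+\{\bot\})^{\mathit{St}}$, with lazy operators for reading the store, writing it and raising exceptions.

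**Example 6.2.** For the exception monad $TX=X+\{\bot,e\}$ with the flat order, the leftmost selection is the only safe one.

If $S(f,I)=\emptyset$, the scheduler loops even on terminating arguments. If $S(f,I)$ contains a position other than $\min I$, let the argument at $\min I$ loop and the other unevaluated arguments raise $e$. The two sides of (6) are then $e$ and $\bot$. In both cases Theorem 4.4(2) applies. In particular, the lock-step rules are unsafe here for an operator with two strict arguments.

### 6.2 Nondeterminism and Interleaving

Let $T$ be the powerset monad and the signature finite. A strict argument is a *value*, or *live* ($p_i\ne\emptyset$), or *stuck* ($p_i=\emptyset$).

A *table* has one row for each $f$ and each assignment of these statuses to its strict arguments, other than "all values". A row lists finitely many targets. They may use the $x_j$, the $y_{ij}$, and successor variables $x_i',x_i'',\dots$ for live $i$. The outcome is the set of all instances of the targets, with the successor variables of $i$ ranging over $p_i$. Tables thus allow negative premises. A table with at most one target per row also defines rules for the maybe monad.

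**Corollary 6.3.** *For the powerset monad and the maybe monad, a table is safe if and only if both of the following hold.*

1. *In a row with no stuck argument, every target is obtained from $\ell$ by replacing some (possibly no) live arguments with their own successor variables, and some target differs from $\ell$.*
2. *In a row with a stuck argument, every target has a strict occurrence of a stuck argument.*

*In particular, safety of tables is decidable.*

*Proof.* View the maybe monad as sets with at most one element. Then $R^\dagger=R\setminus\{\ell\}$, and we apply Theorem 5.2.

Suppose that no argument is stuck. Then every $\mathsf{adv}(t)$ is nonempty, and it consists of non-patient terms if $t$ is non-patient. So (7) forces condition 1. Conversely, for a patient target other than $\ell$, the sets $\mathsf{adv}(t)$ of its instances have union $\mathsf{adv}(\ell)$.

Suppose that some argument is stuck. Then $\mathsf{adv}(\ell)=\emptyset$. Moreover, $\mathsf{adv}(t)=\emptyset$ exactly when $t$ has a strict occurrence of a stuck argument. So (7) is equivalent to condition 2. ∎

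For example, the interleaving rules, which derive $t\parallel s\to t'\parallel s$ from $t\to t'$ and symmetrically, are safe. The rule that derives $f(x)\to g(x')$ from $x\to x'$, from [14, Example 2.1], is not.

### 6.3 Probabilistic Scheduling

Let $T$ be the discrete subdistribution monad. Suppose that in each situation the rules choose $S\subseteq I$ with probability $w_S$ and advance exactly the arguments in $S$. The weights may depend on $f$ and $I$. If $w_\emptyset<1$, then

$$\mathsf{adv}^\sharp(R^\dagger)=\frac{\sum_{S\ne\emptyset}w_S}{1-w_\emptyset}\ \mathsf{adv}(\ell).$$

If $w_\emptyset=1$, the left-hand side is $0$. By Theorem 5.2, the rules are safe if and only if $\sum_Sw_S=1$ and $w_\emptyset<1$ for all $f$ and $I$.

## 7 Exceptions and Elgot Monads

Theorem 4.4 restricts the congruence rules, Theorem 5.2 restricts the monad, and both use least fixpoints. We now examine what happens without these restrictions.

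### 7.1 Undecidability

For the exception monad, a table has four statuses: value, step, $\bot$ and $e$. Each row contains one target, or $\bot$, or $e$.

**Theorem 7.1.** *For $TX=X+\{\bot,e\}$, safety of tables is undecidable.*

The proof is in Appendix A.4. Thus Corollary 6.3 has no counterpart for general ω-continuous monads.

**Remark 7.2.** Quantifying over completions is also needed for a decidable format. Take the call-by-name combinatory logic of [14] over the maybe monad, and a closed term $t$. Add a strict unary $f$, with $f(x)\to f(x)$ for computations $x$ and $f(v)\to t$ for values $v$.

If $t$ terminates, the two semantics differ at $f(I\,I)$. If $t$ diverges, replace the first rule by the leftmost rule. This does not change $\hat\zeta$. It does not change $\hat\beta$ either, because in both versions a term with $f$ in head position diverges. So the two semantics agree exactly when $t$ diverges, and agreement for a single finite law is not recursively enumerable.

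### 7.2 Iteration without Order

An *Elgot monad* [15] has an operator $(-)^\dagger$ that satisfies the fixpoint equation, naturality in $V$, uniformity (I2), and the codiagonal law

$$(T[\mathsf{id},\mathsf{inr}]\cdot c)^\dagger=c^{\dagger\dagger}\qquad\text{for }c\colon C\to T((V+C)+C).$$

Its fixpoints need not be least, so it can observe divergence. We keep the standard setting but drop the order. Both $\hat\beta$ and (6) still make sense.

We execute the recursion (3) with a call stack. A *frame* is an expression $f(v_1,\dots,v_{i-1},\square,s_{i+1},\dots,s_n;\vec u)$ in which the $v_j$ are values. A *state* is a pair $(s,E)$ of a closed term and a list of frames. Identify $(v,[\,])$ with the value $v$, and let $Q$ be the set of the other states. Define $\delta\colon Q\to T(M_{\mathsf v}+Q)$ by

$$\begin{aligned}
(f(s_1,\vec s;\vec u),E)&\mapsto\eta(s_1,\ f(\square,\vec s;\vec u)::E),\\
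(v,\ f(\vec v,\square,s,\vec s;\vec u)::E)&\mapsto\eta(s,\ f(\vec v,v,\square,\vec s;\vec u)::E),\\
(v,\ f(\vec v,\square;\vec u)::E)&\mapsto\mathsf{do}\ s\leftarrow r(f(\vec v,v;\vec u));\ \eta(s,E),\\
(f(;\vec u),E)&\mapsto\mathsf{do}\ s\leftarrow r(f(;\vec u));\ \eta(s,E).
\end{aligned}$$

Put $\hat\zeta(s)=\delta^\ddagger(s,[\,])$. This depends on the law only through $r$.

**Theorem 7.3.**

1. *For every Elgot monad on sets and every law with leftmost congruence rules, $\hat\zeta=\hat\beta$.*
2. *There are an Elgot monad on sets and two weakly separated laws with the same value rules, redex rules and evaluation order, but different $\hat\beta$.*

The proof is in Appendix A.5. For an ω-continuous monad, part (1), Proposition 6.1 and Theorem 4.4 show that the stack definition of $\hat\zeta$ coincides with the least fixpoint of (3).

Part (2) does not depend on the stack definition. It shows that no big-step semantics determined by the value rules, redex rules and evaluation order can make Theorem 4.4(1) true for all Elgot monads.

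## 8 Conclusions and Further Work

The equivalence theorem of [14] needs neither lock-step reduction nor a distributive law. For schedulers, the exact requirement is equation (6). For arbitrary rules over commutative monads in the standard setting, it is equation (7).

Two cases remain without a characterization. For arbitrary rules over non-commutative monads, Theorem 7.1 excludes a decidable criterion in general, although particular monads such as state may admit one. For Elgot monads, Theorem 7.3 shows that an exact condition must require more than (6).

## A Omitted Proofs

### A.1 Proof of Lemma 4.3

We use two forms of structural recursion.

- **(a)** For $\phi\colon\Sigma_{\mathsf c}(M_{\mathsf v}+A,M)\to A$, exactly one $G\colon M_{\mathsf c}\to A$ satisfies $G=\phi\cdot\Sigma_{\mathsf c}(\mathsf{id}+G,\mathsf{id})$.
- **(b)** For $\phi\colon\Sigma_{\mathsf c}(M_{\mathsf v}+M_{\mathsf c}\times A,M)\to A$, at most one $G$ satisfies $G=\phi\cdot\Sigma_{\mathsf c}(\mathsf{id}+\langle\mathsf{id},G\rangle,\mathsf{id})$.

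For (a), primitive recursion on $M$ gives a unique $g\colon M\to M_{\mathsf v}+A$ with $g=\mathsf{id}+\phi\cdot\Sigma_{\mathsf c}(g,\mathsf{id})$. Such $g$ correspond bijectively to solutions $G$, via $g=\mathsf{id}+G$ and $G=\phi\cdot\Sigma_{\mathsf c}(g,\mathsf{id})$. For (b), if $G$ is a solution, then $\langle\mathsf{id},G\rangle$ solves (a) for $\langle\Sigma_{\mathsf c}(\mathsf{id}+\mathsf{fst},\mathsf{id}),\phi\rangle$.

Put $W=TM_{\mathsf v}$, $K=\hat\zeta^\sharp\cdot r$ and $\kappa=K^\sharp\cdot\chi\colon\Sigma_{\mathsf c}(W,M)\to W$. By (3) and (a), $\zeta$ is the unique solution $g\colon M_{\mathsf c}\to W$ of

$$g=\kappa\cdot\Sigma_{\mathsf c}([\eta,g],\mathsf{id}).\tag{8}$$

For any $g\colon M_{\mathsf c}\to W$, consider the following equation in $G\colon M_{\mathsf c}\to TW$:

$$G=\bigl[\,T\hat\zeta\cdot r,\ \ T(\kappa\cdot\Sigma_{\mathsf c}([\eta,g,\mathsf{id}],\mathsf{id}))\cdot\sigma[o,G]\,\bigr].\tag{$E_g$}$$

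By (b), it has at most one solution.

*The morphism $T\hat\zeta\cdot\gamma$ solves $(E_\zeta)$.* The first component is immediate from (5). For the second, (5), (8) and (4) give

$$\begin{aligned}
T\hat\zeta\cdot\gamma\cdot\theta&=T\zeta\cdot\sigma_{o,\gamma}\\
&=T(\kappa\cdot\Sigma_{\mathsf c}([\eta,\zeta,\hat\zeta],\mathsf{id}))\cdot\sigma[o,\gamma]\\
&=T(\kappa\cdot\Sigma_{\mathsf c}([\eta,\zeta,\mathsf{id}],\mathsf{id}))\cdot\sigma[o,T\hat\zeta\cdot\gamma].
\end{aligned}$$

*Some solution $G$ of $(E_\zeta)$ satisfies $\mu\cdot G=\zeta$.* By (a), there is $G$ with

$$G=\bigl[\,T\hat\zeta\cdot r,\ \ T(\kappa\cdot\Sigma_{\mathsf c}([\eta,\mu,\mathsf{id}],\mathsf{id}))\cdot\sigma[o,\mathsf{id}_{TW}]\,\bigr]\cdot\Sigma_{\mathsf c}(\mathsf{id}+G,\mathsf{id}).$$

By (4),

$$\sigma[o,\mathsf{id}]\cdot\Theta(\mathsf{id},G,\mathsf{id})=T\Sigma_{\mathsf c}(\mathsf{id}+G+\mathsf{id},\mathsf{id})\cdot\sigma[o,G],$$

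so $G$ solves $(E_g)$ for $g=\mu\cdot G$. Postcompose that equation with $\mu$, and apply Lemma 4.2 with $p=G$ and $k=\mathsf{id}_W$:

$$g=\bigl[K,\ K^\sharp\cdot\overline{[\eta,g,\mathsf{id}]}^{\,\sharp}\cdot\sigma[o,G]\bigr]=\bigl[K,\ K^\sharp\cdot\overline{[\eta,g]}\cdot\theta\bigr]=K^\sharp\cdot\overline{[\eta,g]}.$$

The last step uses $\overline{[\eta,g]}\cdot\upsilon=\eta$. Thus $g$ solves (8), and so $g=\zeta$.

Uniqueness for $(E_\zeta)$ gives $G=T\hat\zeta\cdot\gamma$. Hence $\hat\zeta^\sharp\cdot\gamma=\mu\cdot G=\zeta$. ∎

### A.2 Proof of Lemma 5.1

The first equation follows from (2), by dinaturality of $\pi$ along $\vartheta|_X$ and naturality along $\vartheta|_Y$.

For the second, let $P(t)=\hat\beta(t\vartheta)$ for $t\in U$, and let $w_0=P^\sharp(R^\dagger)$. By (I1), $w_0$ is the least fixpoint of $w\mapsto[P,w]^\sharp(R)$. By the first equation, $\beta(\ell\vartheta)$ is a fixpoint of this map. So $w_0\sqsubseteq\beta(\ell\vartheta)$.

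Let $h$ agree with $\hat\beta$, except that $h(\ell\vartheta)=w_0$. Then $h\sqsubseteq\hat\beta$, and therefore

$$h^\sharp(\gamma(\ell\vartheta))\sqsubseteq[P,w_0]^\sharp(R)=w_0.$$

For every other computation $s$ we have $h^\sharp(\gamma s)\sqsubseteq\beta(s)=h(s)$. Thus $h\cdot\mathsf{inr}$ is a pre-fixpoint of the map defining $\beta$, which gives $\beta(\ell\vartheta)\sqsubseteq w_0$. ∎

### A.3 Proof of Proposition 6.1

Let $s=\sigma_{o,c}$. On $f(\vec x;\vec z)$ with leftmost unevaluated argument $x_i$, the computation $\overline{c^\ddagger}$ begins with $c^\ddagger(x_i)=(c^\ddagger)^\sharp(c\,x_i)$. The monad laws therefore give $\overline{c^\ddagger}=[\eta,\overline{c^\ddagger}^{\,\sharp}\cdot s]$. Hence $s^\ddagger\sqsubseteq\overline{c^\ddagger}$.

Conversely, write $F(\vec x)=s^\ddagger(f(\vec x;\vec z))$. For $\vec v\in V^{i-1}$ we claim that

$$\mathsf{do}\ v\leftarrow c_m(x_i);\ F(\vec v,v,x_{i+1},\dots,x_n)\ \sqsubseteq\ F(\vec v,x_i,\dots,x_n).$$

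This is clear if $x_i\in V$ or $m=0$. Otherwise the right-hand side equals $\mathsf{do}\ y\leftarrow c(x_i);\ F(\vec v,y,x_{i+1},\dots,x_n)$, and the claim follows by induction on $m$.

Take the join over $m$, and apply the resulting inequality for $i=1,\dots,n$ in turn. Since $F(\vec v)=\eta f(\vec v;\vec z)$ for $\vec v\in V^n$, we obtain $\overline{c^\ddagger}\sqsubseteq s^\ddagger$. ∎

### A.4 Proof of Theorem 7.1

It is undecidable whether a two-counter machine halts from zero counters [16]. Fix such a machine, with initial state $q_0$.

Take computation formers $\mathsf{suc}$ of arity 1, $\mathsf{race}$ of arity 3, and a former $q$ of arity 3 for every machine state. All positions are strict. They follow the leftmost rules unless their first argument $x$ raises $e$. In that case, write $\langle t\rangle=\mathsf{race}(x,t,q_0(x,x,x))$ and use these rules.

- $\mathsf{suc}(x)\to x$.
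- $\mathsf{race}(x,a,b)\to\langle\mathsf{race}(x,a',b')\rangle$ if $a\to a'$ and $b\to b'$.
- $q(x,a,b)\to\langle q'(x,a^*,b^*)\rangle$ if $q$ is not halting and each of $a,b$ either raises $e$ (read as zero) or steps (read as positive). Here $q'$ is the next state. The term $a^*$ is $a$, $\mathsf{suc}(a)$ or $a'$, according as the first counter is kept, incremented or decremented. The term $b^*$ is defined likewise.
- In all remaining cases, raise $e$.

Fix a completion and a closed $x$ with $\gamma(x)=e$. Then $\mathsf{suc}^{i+1}(x)\to\mathsf{suc}^i(x)$, so $q(x,\mathsf{suc}^ix,\mathsf{suc}^jx)$ encodes the configuration $(q,i,j)$.

Let $|t|\le\infty$ be the number of consecutive steps that $t$ performs. We have

$$\min(|a|,|b|)\le m\implies|\mathsf{race}(x,a,b)|\le m.\tag{9}$$

This follows by induction on $m$: apply the hypothesis first to the inner and then to the outer $\mathsf{race}$ of the target.

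*Suppose that the machine halts.* By (9) and induction on the number of remaining machine steps, $N=|q_0(x,x,x)|$ is finite. Every term $\mathsf{race}(x,a,b)$ or $q(x,a,b)$ either raises $e$ or steps to some $\langle t\rangle$. By (9), it therefore raises $e$ after at most $N+1$ steps. The term $\mathsf{suc}(x)$ raises $e$ after one step.

Consequently, the run of any $f(\vec s)$ evaluates the arguments from left to right. If one of them has result $\bot$ or $e$, the run has that result. Otherwise it contracts the redex and continues. This says that $\Phi(\hat\beta)=\hat\beta$, so $\hat\zeta\sqsubseteq\hat\beta$.

Conversely, $\hat\zeta^\sharp(\gamma s)=\zeta(s)$ by structural induction on $s$. For redexes this follows from (3). For leftmost steps it follows from (3), the induction hypothesis and the monad laws. If the first argument $x$ raises $e$, then $\zeta(x)=e$ by the induction hypothesis. By (3), $\zeta$ is then $e$ on every term whose first strict argument is $x$, so both sides are $e$. Hence $\hat\beta\sqsubseteq\hat\zeta$, and the table is safe.

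*Suppose that the machine does not halt.* Take a completion with a constant $x$ that raises $e$. Consider the terms built by $\mathsf{race}(x,-,-)$ from encodings of reachable configurations. By structural induction, each of them steps to another such term. So $\beta(q_0(x,x,x))=\bot$, whereas $\zeta(q_0(x,x,x))=e$. The table is not safe. ∎

### A.5 Proof of Theorem 7.3

(1) Let $u\colon Q\to M_{\mathsf c}$ send $(s,E)$ to the term $E[s]$ obtained by plugging $s$ into the frames. By induction on $E$, the leftmost rules give

$$\gamma(E[s])=\mathsf{do}\ s'\leftarrow\gamma(s);\ \eta(E[s'])$$

for every computation $s$.

Write $\delta=T[\mathsf{id},\mathsf{inr}]\cdot\delta'$, where $\delta'\colon Q\to T((M_{\mathsf v}+Q)+Q)$ uses the last summand for exactly the first two clauses of $\delta$. These two clauses have no effect and preserve $u$. They perform a depth-first traversal of a finite term, so after finitely many of them a contraction clause applies.

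Finitely many uses of the fixpoint equation at each state therefore give $T(\mathsf{id}+u)\cdot\delta'^\dagger=\gamma\cdot u$. By the codiagonal law and uniformity,

$$\delta^\dagger=\delta'^{\dagger\dagger}=\gamma^\dagger\cdot u.$$

Evaluating at $(s,[\,])$ yields $\hat\zeta=\hat\beta$.

(2) Let $TX=\mathbb R_{\ge0}\times X+\{\mathsf z,\infty\}$, with $\eta x=(0,x)$. Sequencing adds durations, and it aborts with $\mathsf z$ or $\infty$ when either is met.

To compute $c^\dagger(x)$, follow the unique run from $x$. A finite run has its evident result. An infinite run has result $\mathsf z$ (for Zeno) if its durations have a finite sum, and $\infty$ otherwise.

The Elgot laws hold. Naturality and uniformity follow directly from this description. The fixpoint and codiagonal laws hold because convergence of a series of nonnegative terms is unaffected by removing a finite prefix or by grouping consecutive terms.

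Take one computation former $f$ with two strict arguments. Let $\sigma$ be the leftmost scheduler, which satisfies (6) by inspection of runs. Let $\sigma'$ agree with $\sigma$, with one exception: if the two arguments have steps $(d,y_1)$ and $(d,y_2)$ of the same duration, it returns $(2d,f(y_1,y_2))$. This is natural, since it tests only durations.

We check (6) for $\sigma'$ at $f(x_1,x_2)$.

- If the run of $x_1$ reaches a value, the joint run interleaves it with a finite prefix of the run of $x_2$ and then continues with the rest of that run. The result is that of running $x_1$ and then $x_2$.
- If the run of $x_1$ meets $\mathsf z$ or $\infty$, the joint run meets the same element.
- If the run of $x_1$ is infinite with total duration $d\le\infty$, the joint run is infinite with total duration between $d$ and $2d$. It has the same result.

Thus both schedulers are weakly separated.

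Now add computation constants $t_n$ for $n\in\mathbb N$, with

$$\gamma(t_n)=(2^{-n},\ f(t_{n+1},t_{n+1})),$$

and fix any value rules and any redex rule for $f$.

Under $\sigma$, the run of $t_0$ has durations $1,\tfrac12,\tfrac14,\dots$, so $\hat\beta(t_0)=\mathsf z$.

Under $\sigma'$, the term reached after $n$ steps is the full binary tree with $2^n$ leaves $t_n$. All these leaves move together, so the next step has duration $2^n\cdot2^{-n}=1$. Hence $\hat\beta(t_0)=\infty$. ∎
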